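\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{On minimal types and definable groups in $o$-minimal structures with a generic derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\maketitle

\begin{abstract}
We prove the Zilber trichotomy for $T_\partial$, where $T$ is any $o$-minimal expansion of the theory of real closed fields and $\partial$ is a generic derivation. A minimal type is trivial, or comes from a one-based definable group analogous to a Manin kernel, or is internal to the constants. The second case never occurs over $\R_{an}$ or $\R_{an,\exp}$. Over a suitable reduct of $\R_{an}$ it occurs in order one, which is impossible in differentially closed fields.

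We also prove the canonical base property, and attach a Galois Lie algebra to each type internal to the constants.

As an application, if any four distinct solutions of an $o$-minimally definable differential equation are independent over the coefficients and the constants, then any number of distinct solutions are. Four is optimal in every dimension.
\end{abstract}

\section{Introduction}

Our goal is to describe the definable relations among solutions of differential equations in an $o$-minimal structure. Peterzil, Pillay and Point \cite{PPP1,PPP2} determined what a finite-dimensional definable group looks like in this setting. We show that, for minimal equations, such groups and the field of constants are the only sources of nontrivial relations. This is the $o$-minimal counterpart of the theorem of Hrushovski and Sokolovi\'c \cite{HS} on $DCF_0$.

There are three main steps. In Section 3 we use jets to prove the canonical base property. In Section 4 we construct a definable group from a single nontrivial relation, which gives the trichotomy. In Section 5 we study types internal to the constants and prove the theorem on four solutions. Section 6 examines which cases occur in particular structures.

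Let $T$ be a complete, model complete $o$-minimal theory expanding $RCF$, in a language $L$. A derivation of a model of $T$ is \emph{compatible} if it obeys the chain rule for every $C^1$-function which is $L$-definable without parameters. Fornasiero and Kaplan \cite{FK} proved that the theory of models of $T$ with a compatible derivation has a model completion $T_\partial$. For $T=RCF$ this is Singer's $CODF$ \cite{Singer}.

We work in a saturated model $(\U,\partial)$ of $T_\partial$, with field of constants $C$. A \emph{$\partial$-field} is a small subset of $\U$ closed under $\partial$ and $\dcl_L$. We write $k(A)$ for $\dcl_L(k\cup A)$, and $k\langle A\rangle$ for the $\partial$-field generated by $k$ and $A$. Dimension is that of $\dcl_L$. Tuples are \emph{independent} over a $\partial$-field $k$, or over $k(C)$, if the $\partial$-fields they generate with $k$ are $\dcl_L$-independent over that base. A tuple $a$ is \emph{finite-dimensional} over $k$ if $k\langle a\rangle$ has finite dimension over $k$.

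Up to interdefinability, a type of finite dimension $n$ over $k$ is the type of a \emph{generic solution} of an $L_k$-definable equation
\[ \partial x=s(x), \]
that is, of a solution $a\in\U^n$ with $\dim(a/k)=n$. We always take such types in this form.

\begin{Definition}
Let $a\in\U^n$ be a generic solution over $k$, with $n\geq1$, and let $p=\tp(a/k)$. Below, $K$ ranges over $\partial$-fields containing $k$.

(i) $p$ is \emph{minimal} if $\dim(a/K)\in\{0,n\}$ for all $K$.

(ii) A minimal $p$ is \emph{trivial} if, for all $K$, realizations of $p$ which are pairwise independent over $K$ are independent over $K$.

(iii) A tuple $b$, or its type, is \emph{internal} over $k$ if $b\in K(C)$ for some $K$ independent from $b$ over $k$.
\end{Definition}

Every nonalgebraic finite-dimensional type is nonorthogonal to a minimal one (Proposition \ref{analysis}), so minimal types are the building blocks of all equations. The \emph{locus} $\Loc(b/K)$ is the germ at $b$ of an $L_K$-definable set of least dimension containing $b$. We call $p$ \emph{one-based} if $\Loc(b/K)$ is $L$-definable over $k(b)$, for every tuple $b$ of realizations of $p$ and every $K\supseteq k$. A germ in a commutative group is a \emph{local coset} if it is closed under $x-y+z$.

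The trichotomy is as follows.

\begin{Theorem}\label{main}
Let $p$ be a minimal type of dimension $n$ over $k$. Exactly one of the following holds.

(i) $p$ is trivial.

(ii) $p$ is not internal, and for some $K\supseteq k$ there are a commutative $L_K$-definable group $G$ of dimension $n$ and an exact sequence
\[ 0\to\Gamma\to G\xrightarrow{\ \ell\ }(\U^n,+)\to0, \]
definable over $K$ in $(\U,\partial)$, with the following properties. The group $\Gamma$ is dense in $G$ and consists of realizations of $p$. The locus of any tuple from $\Gamma$, over any $\partial$-field containing $K$, is a local coset. There is no nonzero $L$-definable local homomorphism $G\to(\U,+)$, and no $L$-definable local isomorphism between $G$ and an $L_C$-definable group.

(iii) $p$ is internal. Then $n=1$, and over independent parameters a realization of $p$ is interdefinable with a constant.

In cases (i) and (ii), $p$ is one-based.
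\end{Theorem}

We call (ii) the \emph{Manin case}. In $DCF_0$ the corresponding types come from Manin kernels of simple abelian varieties which do not descend to the constants, and they have order at least two (see \cite{Marker}). Here the situation depends on $T$.

\begin{Theorem}\label{cases}
(i) Trivial and internal minimal types exist for every $T$.

(ii) If $T$ is the theory of $\R_{an}$ or of $\R_{an,\exp}$, then every minimal type is trivial or internal.

(iii) There is a reduct of $\R_{an}$ for whose theory the Manin case occurs with $n=1$.
\end{Theorem}

Our main application has no minimality hypothesis.

\begin{Theorem}\label{four}
Let $X$ be a finite-dimensional set definable over $k$ in $(\U,\partial)$. If every set of at most four distinct elements of $X$ is independent over $k(C)$, then every finite set of distinct elements of $X$ is independent over $k(C)$. For every $T$, and in every positive dimension, the statement fails with three in place of four.
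\end{Theorem}

This has a consequence in which no derivation appears. Let $R$ be an $o$-minimal expansion of a real closed field, and consider an equation $dx/dt=s(t,x)$, with $s$ definable on an open set $W\subseteq R^{1+n}$. An \emph{$m$-fold relation} is a nonempty definable $C^1$-submanifold of positive codimension in
\[ \{(t,x_1,\dots,x_m): (t,x_i)\in W,\ x_i\neq x_j\text{ for }i\neq j\} \]
to which the vector field $(1,s(t,x_1),\dots,s(t,x_m))$ is tangent.

\begin{Corollary}\label{ode}
If the equation has an $m$-fold relation for some $m$, then it has one for some $m\leq4$.
\end{Corollary}

We now discuss related work and the origin of the methods. In \cite{PPP1} each finite-dimensional definable group is embedded in an $L$-definable group, and in \cite{PPP2} it is identified with the solution set of a definable $D$-group. Infinite-dimensional groups over geometric fields are treated in \cite{PPR}, and $T_\partial$ is shown to be superrosy in \cite{FKM}. For $T=RCF$ one can study dependence by passing to a differentially closed field, but for general $T$ no such stable theory is available. The trichotomy of Peterzil and Starchenko \cite{PS} concerns $o$-minimal structures themselves and does not apply to $T_\partial$.

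Freitag, Jaoui and Moosa \cite{FJM} proved the prototype of Theorem \ref{four} for algebraic relations in $DCF_0$. There three solutions suffice in order greater than one. We follow their strategy of reducing to internal types. They then use binding groups and Knop's classification of multiply transitive algebraic groups. Here $C$ is dense in $\U$, so $\U$ has no nontrivial automorphism fixing $C$ pointwise. We use derivations over $k(C)$ instead, and obtain a Galois Lie algebra (Theorem \ref{galois}) in the spirit of Lie's superposition theorem \cite{LS}. This gives an infinitesimal form of the Galois theory suggested in the introduction of \cite{PPP1}.

The proof of the canonical base property adapts the jet space argument of Pillay and Ziegler \cite{PZ}. The formulation of one-basedness by germs is modelled on \cite{BV,CHJ}. In place of the group configuration theorem we use a computation with differential forms, inspired by the theory of three-webs \cite{Chern} and by Ax \cite{Ax}.

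\section{Preliminaries and generic solutions}

The letters $k,K,M,N$ denote $\partial$-fields, and $KM$ denotes $K(M)$. An \emph{$L$-field} is a $\dcl_L$-closed subset of $\U$, not necessarily small. It is an elementary $L$-substructure. Both $C$ and $k(C)$ are $L$-fields closed under $\partial$. \emph{Conjugate} refers to automorphisms of $(\U,\partial)$. We write $f'$ for the Jacobian matrix of $f$. We use cell decomposition, definable choice and elimination of imaginaries in $T$ freely \cite{vdD}.

\begin{Fact}[\cite{FK}]\label{FK}
(i) A compatible derivation of an $L$-field $F$ extends uniquely to a larger $L$-field, once arbitrary values are prescribed on a basis over $F$. The commutator of compatible derivations is compatible.

(ii) A small model of $T$ with a compatible derivation extending $(k,\partial)$ embeds in $(\U,\partial)$ over $k$. An $L$-isomorphism of $\partial$-fields commuting with $\partial$ extends to an automorphism of $(\U,\partial)$.

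(iii) If $f$ is an $L_K$-definable $C^1$-map on an open set, then $f^\partial(x)=\partial(f(x))-f'(x)\partial x$ is $L_K$-definable.
\end{Fact}

By (i) and (ii), any $K\supseteq k$ has a conjugate over $k$ which is independent over $k$ from a given $N\supseteq k$. So the field witnessing that $b$ is internal over $k$ can be chosen independent over $k$ from any given $N\supseteq k\langle b\rangle$. In particular $b$ remains internal over every extension of $k$.

A tuple $a\in\U^n$ is \emph{generic} over $F$ if $\dim(a/F)=n$. An $L_F$-formula true of such an $a$ holds near $a$. Hence an $L_F$-definable map is \emph{smooth} at $a$, meaning that for each $r$ it is $C^r$ near $a$. For any tuple $a$, put
\[ \nu(a/K)=\{x:|x-a|<\epsilon\text{ for all positive }\epsilon\in K(a)\}, \]
where $|\cdot|$ is the maximum norm. An $L_{K(a)}$-formula which holds near $a$ holds on all of $\nu(a/K)$.

We need the following uniqueness statement (compare \cite{OPP}).

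\begin{Fact}\label{unique}
Let $H(u,y)$ be an $L$-definable $C^1$ matrix function near $(u_0,y_0)$, and consider $L$-definable $C^1$ solutions of $y'(u)=H(u,y(u))$, $y(u_0)=y_0$.

(i) Let $Y\ni y_0$ be a definable $C^2$-submanifold such that the image of $H(u,y)$ is tangent to $Y$ whenever $y\in Y$. Then every solution maps a neighbourhood of $u_0$ into $Y$.

(ii) Any two solutions agree near $u_0$.
\end{Fact}
\noindent{\em Explanation.} Choose coordinates in which $Y$ is given by $w=0$. For a unit vector $v$, the function $\rho(t)=\sum_i w_i(y(u_0+tv))^2$ satisfies $\rho(0)=0$ and $|\rho'|\leq c\rho$ on $[0,t_0]$, where $c,t_0$ are independent of $v$ and $ct_0<1$. The mean value theorem gives $\max\rho\leq ct_0\max\rho$, so $\rho=0$. For (ii), apply (i) to the diagonal. \qed

\medskip
For an $L$-field $F$, let $\Der(F)$ be the Lie algebra of compatible derivations of $\U$ which vanish on $F$. Given a tuple $a$, reorder it as $(a^0,a^1)$, where $a^0$ is a basis over $F$ and $a^1=f(a^0)$ with $f$ $L_F$-definable. Then $\Loc(a/F)$ is the germ of the graph of $f$. By Fact \ref{FK}(i), its tangent space at $a$ is
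\[ \Theta(a/F)=\{Da:D\in\Der(F)\}. \]
In particular an element killed by all of $\Der(F)$ lies in $F$. If $F$ is closed under $\partial$, then $\Der(F)$ is closed under $D\mapsto[\partial,D]$.

Suppose that $a$ is generic over $K$, that $f$ is $L_K$-definable near $a$, and that $k\subseteq K$. We can write $f(x)=g(x,e)$, where $g$ is $L_k$-definable and $e$ is a tuple from $K$ generic over $k$. Then $g$ is smooth at $(a,e)$, and
\begin{equation}\label{chain}
D(f(x))=g_e(x,e)De+f'(x)Dx\qquad(D\in\Der(k),\ x\in\nu(a/K)).
\end{equation}
Taking $k=\dcl_L(\emptyset)$ and $D=\partial$, we see that $f\mapsto f^\partial$ commutes with partial derivatives near $a$. If moreover $\partial a=s(a)$ with $s$ $L_K$-definable, put $\delta f=f^\partial+f's$. Then
\begin{align}
\partial(f(x))&=\delta f(x)+f'(x)(\partial x-s(x))\qquad(x\in\nu(a/K)),\label{total}\\
(\delta f)'(a)&=\partial(f'(a))+f'(a)s'(a).\label{var}
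\end{align}

A tuple $a$ is \emph{closed} over $k$ if $\partial a\in k(a)$. Then $k(a)=k\langle a\rangle$, and $\partial a=s(a)$ for an $L_k$-definable $s$ which is smooth at $a$: let $s$ depend only on a basis of $a$. Any tuple of solutions of $L_k$-definable equations is closed over $k$.

\begin{Lemma}\label{dense}
(i) An $L$-definable equation $\partial x=s(x)$ has, in any open box of its domain, a solution generic over any given $\partial$-field.

(ii) Let $a=(a^0,f(a^0))$ be closed over $K$, where $a^0$ is a basis over $K$, and let $\partial a^0=s^0(a^0)$, with $f,s^0$ $L_K$-definable. If $b^0\in\nu(a^0/K)$ and $\partial b^0=s^0(b^0)$, then $(b^0,f(b^0))$ is conjugate to $a$ over $K$. Hence the conjugates of $a$ over $K$ are dense in $\Loc(a/K)$ near $a$.
\end{Lemma}
\begin{proof}
(i) Enlarge the given field $N$ so that it defines $s$ and the box. Take a point $b$ of the box generic over $N$, extend $\partial|N$ to $N(b)$ by $b\mapsto s(b)$, and embed the result in $\U$ over $N$.

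(ii) The tuples $a^0$ and $b^0$ have the same $L$-type over $K$. The resulting isomorphism $K(a^0)\to K(b^0)$ commutes with $\partial$, by the uniqueness in Fact \ref{FK}(i).
\end{proof}

\begin{Lemma}\label{linear}
Let $A$ be a square matrix and $w$ a vector over $k$. Every solution of $\partial v=Av+w$ is internal over $k$. So is the reduced echelon basis of any $\U$-subspace $E$ stable under $\partial-A$.
\end{Lemma}
\begin{proof}
Replacing $v$ by $(v,1)$, we may assume $w=0$. Take a matrix solution of $\partial Y=AY$ which is generic over the $\partial$-field generated by $k$ and the tuple in question. Then $Y^{-1}v$ is constant, so $v\in k(Y)(C)$. Likewise $Y^{-1}E$ is stable under $\partial$. Its reduced echelon basis is constant, since the derivative of a basis vector lies in the space and has zero pivot coordinates. So $E$ is defined over $k(Y)(C)$.
\end{proof}

\begin{Lemma}\label{orth}
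Let $a_1,\dots,a_m$ realize a minimal type over $k$ which is not internal, and let $K\supseteq k$. A tuple $b$ from $K(a_1,\dots,a_m)$ which is internal over $K$ lies in $K$.
\end{Lemma}
\begin{proof}
As internality passes to extensions, induction reduces this to $m=1$. Suppose $b\notin K$. By minimality, $a_1$ is generic over $K$ and $a_1\in K\langle b\rangle$. If $M$ witnesses that $b$ is internal over $K$, then $a_1$ is generic over $M$ and lies in $M(C)$. This is a contradiction.
\end{proof}

\section{Jets and the canonical base property}

We first show that a definable germ at a generic point is determined by its Taylor series. Write $j^rf(x)$ for the tuple of partial derivatives of $f$ at $x$ of order at most $r$.

\begin{Lemma}\label{germ}
Let $k\subseteq K$, let $x_0$ be generic over $K$, and let $f$ be $L_K$-definable near $x_0$.

(i) The $L$-field $J=\bigcup_r k(x_0,j^rf(x_0))$ equals $k(x_0,j^rf(x_0))$ for some $r$, and $f$ agrees near $x_0$ with an $L_J$-definable map.

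(ii) If $x_0$ and $f(x_0)$ are constant, then $f$ agrees near $x_0$ with an $L_C$-definable map.
\end{Lemma}
\begin{proof}
(i) Write $f=g(\cdot,e)$ with $g$ $L_k$-definable. Then $J\subseteq k(x_0,e)$ has finite dimension over $k$, which gives $r$. Put $y=j^rf$. We have $y'(x_0)=H(x_0,y(x_0))$ for an $L_k$-definable $H$, and we may take $H$ smooth at $(x_0,y(x_0))$ by letting it depend only on a basis of that tuple. By genericity $y'=H(x,y)$ near $x_0$.

The condition on $e^*$ that $j^rg(\cdot,e^*)$ solve this system near $x_0$, with value $y(x_0)$ at $x_0$, is $L_J$-definable. It holds of $e$, so it holds of some $e^*$ in $J$. Now apply Fact \ref{unique}(ii).

(ii) Since $f^\partial(x_0)=0$, the map $f^\partial$ vanishes near $x_0$. So all derivatives of $f$ at $x_0$ are constants. Apply (i) with $k=\dcl_L(\emptyset)$.
\end{proof}

Now let $a$ be closed over $k$, let $K\supseteq k$, and write $a=(a^0,f(a^0))$, with $a^0$ a basis over $K$ and $f$ $L_K$-definable. Let $J(a/K)$ be the field $J$ of Lemma \ref{germ} for $f$ at $a^0$. It lies between $k(a)$ and $K(a)$, and $\Loc(a/K)$ is defined over it. It plays the role of the canonical base, taken together with $a$.

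\begin{Lemma}\label{morley}
There is a finite tuple $\bar b$ of conjugates of $a$ over $K$, independent from $a$ over $K$, such that $J(a/K)\subseteq k(a^0,\bar b)$. In particular $\dim(a/k(\bar b))=\dim(a/K)$.
\end{Lemma}
\begin{proof}
Write $f=g(\cdot,e)$ as in (\ref{chain}), and take an open box $O\subseteq\nu(a^0/K)$ around $a^0$. The continuous maps $g_e(\cdot,e)v$ on $O$, as the vector $v$ varies, form a finite-dimensional $\U$-vector space. By Lemma \ref{dense} we can successively choose conjugates $b_1,\dots,b_l$, with $b_i^0\in O$ generic over $K(a,b_1,\dots,b_{i-1})$, until no nonzero member of this space vanishes at all the $b_i^0$.

If $D\in\Der(k(a^0,\bar b))$, then $g_e(b_i^0,e)De=0$ for all $i$, by (\ref{chain}). So $g_e(\cdot,e)De$ vanishes on $O$. Its derivatives at $a^0$ are the values of $D$ on the derivatives of $f$ at $a^0$. Hence $D$ kills $J(a/K)$.
\end{proof}

\begin{Theorem}[Canonical base property]\label{cbp}
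$J(a/K)$ is generated over $k(a)$ by a tuple which is internal over $k(a)$.
\end{Theorem}
\begin{proof}
Let $\partial a=s(a)$, with $s$ $L_k$-definable and smooth at $a$. Put $h(x)=x^1-f(x^0)$ and $\delta h=h^\partial+h's$. Then $\delta h(a)=\partial(h(a))=0$. As $\delta h$ is $L_K$-definable, it vanishes on $\Loc(a/K)$.

Let $\tau$ denote Taylor expansion at $a$, in the variables $\xi=x-a$. Let $I\subseteq\U[[\xi]]$ be the ideal generated by the components of $\tau h$. By what we have just seen, the components of $\tau(\delta h)$ lie in $I$. Let $\partial$ act on coefficients. The chain rule gives
\[ \partial(\tau h)=\tau(h^\partial)+\sum_i s_i(a)\frac{\partial(\tau h)}{\partial\xi_i}. \]
Hence $\tau(\delta h)=\Delta(\tau h)$, where $\Delta$ is the derivation
\[ \Delta=\partial+\sum_i(\tau s_i-s_i(a))\frac{\partial}{\partial\xi_i}. \]
It follows that $\Delta I\subseteq I$.

The derivation $\Delta$ preserves the maximal ideal $(\xi)$. In the monomial basis of $\U[[\xi]]/(\xi)^{r+1}$ it has the form $\partial-A$, with $A$ over $k(a)$. By Lemma \ref{linear}, the reduced echelon basis of the image $I_r$ of $I$ is internal over $k(a)$. Finally $I_r$ determines $j^rf(a^0)$ over $k(a)$: the Taylor polynomial of $f-a^1$ is the only tuple $q(\xi^0)$ of polynomials of degree at most $r$ for which the components of $\xi^1-q$ lie in $I_r$.
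\end{proof}

\begin{Corollary}\label{onebased}
A minimal type which is not internal is one-based.
\end{Corollary}
\begin{proof}
Let $a$ be a tuple of realizations. By Lemma \ref{morley}, $J(a/K)$ is contained in the field generated over $k(a)$ by finitely many realizations. By Theorem \ref{cbp} and Lemma \ref{orth}, it equals $k(a)$.
\end{proof}

The next argument adapts a standard one for stable types of finite rank \cite[Chapter 2]{GST}.

\begin{Proposition}\label{analysis}
Let $a\in\U^n$ be a generic solution over $k$, with $n\geq1$. There are $K\supseteq k$, independent from $a$ over $k$, and a tuple from $K(a)$ whose type over $K$ is minimal.
\end{Proposition}
\begin{proof}
Let $d$ be the largest value below $n$ of $\dim(a/M)$, for $M\supseteq k$. Consider pairs $(K,b)$ such that $K\supseteq k$, $a$ is generic over $K$, $b$ is closed over $K$, and $\dim(a/K(b))=d$. They exist by Lemma \ref{morley}. Choose one with $\dim(b/K)$ least.

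Suppose $M\supseteq K$ satisfies $0<\dim(b/M)<\dim(b/K)$. Conjugating over $K(b)$, we may assume $\dim(a/M(b))=d$. By the choice of $(K,b)$, the tuple $a$ is not generic over $M$. So $\dim(a/M)=d$, and the loci of $a$ over $M$ and over $K(b)$ are the germ of one graph $x^1=f(x^0)$.

Choose a box $O$ with $a^0\in O\subseteq\nu(a^0/M(b))$ whose endpoints form a tuple $c$ of constants generic over $M(a,b)$. The canonical parameter $e$ of $f|O$ lies in $K(b,c)\cap M(c)$. The field $K(c)$, with a basis of $K(c)\langle e\rangle$ over it, is another of our pairs. By the choice of $(K,b)$ we get $b\in K(c)\langle e\rangle\subseteq M(c)$. Since $c$ is generic over $M(b)$, this gives $b\in M$, a contradiction.

So a basis of $b$ has minimal type over $K$. As $b$ is not independent from $a$ over $K$, it lies in $K(a)$.
\end{proof}

\section{Producing a definable group}

A \emph{triangle} over $K$ consists of three finite-dimensional tuples, not in $K$ and pairwise independent over $K$, any two of which generate the same $\partial$-field over $K$. A nontrivial minimal type gives a triangle of realizations. Indeed, take a minimal dependent set of $m\geq3$ realizations and add all but three of them to the base.

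Until the proof of Theorem \ref{main}, we assume that \emph{$p=\tp(a/k)$ is minimal and not internal, and $(a,b,c)$ is a triangle over some $K_0\supseteq k$}. Nothing is assumed about the types of $b$ and $c$.

The three tuples have the same dimension $n$ over $K_0$. So we may take them to be generic solutions in $\U^n$ of equations given by maps $s_1=s$, $s_2$, $s_3$. Write $c=\mu(a,b)$, with $\mu$ $L_{K_0}$-definable. The matrices $P=\mu_x(a,b)$ and $Q=\mu_y(a,b)$ are invertible, because $c$ is generic over $K_0(b)$ and over $K_0(a)$.

\begin{Lemma}\label{forms}
There are $N\supseteq K_0$, over which $(a,b)$ is generic, and invertible $L_N$-definable matrix functions $\alpha,\beta,\gamma$ near $a,b,c$, with the following properties.

(i) $\partial(\alpha(a))+\alpha(a)s'(a)=A\alpha(a)$ for some matrix $A$ over $N$.

(ii) The vector-valued forms $\omega=\alpha(x)dx$, $\omega_2=\beta(y)dy$ and $\omega_3=\gamma(z)dz$ satisfy $\mu^*\omega_3=\omega+\omega_2$ near $(a,b)$.

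(iii) These forms are closed.
\end{Lemma}
\begin{proof}
Suppose $a$ is generic over $M$. Call $\alpha\in GL_n(M(a))$ a \emph{frame} for $a$ over $M$ if $\partial\alpha+\alpha s_1'(a)=A\alpha$ for some $A$ over $M$. Define frames for $b$ and $c$ in the same way.

Since $\delta\mu=s_3\circ\mu$ near $(a,b)$, formula (\ref{var}) gives
\[ \partial P+Ps_1'(a)=s_3'(c)P,\qquad \partial Q+Qs_2'(b)=s_3'(c)Q. \]
It follows that $Q^{-1}P$ is a frame for $a$ over $K_0(b)$, and $Q^{-1}$ is a frame for $c$ over $K_0(b)$, both with matrix $s_2'(b)$. Likewise $P^{-1}Q$ is a frame for $b$ over $K_0(a)$. Conjugate these frames over $K_0(a)$, $K_0(c)$ and $K_0(b)$ respectively, so that the three new base fields and $K_0(a,b)$ are independent over $K_0$. Let $N$ be generated by the new base fields. We obtain frames $\alpha,\beta,\gamma$ for $a,b,c$ over $N$, with matrices $A_1,A_2,A_3$.

The matrix $w=\gamma P\alpha^{-1}$ satisfies $\partial w=A_3w-wA_1$, so it is internal over $N$. Its entries lie in $N(b)(a)=N(c)(a)$. By Lemma \ref{orth}, applied over $N(b)$ and over $N(c)$, they lie in $N(b)\cap N(c)=N$. So we may replace $\alpha$ by the frame $w\alpha$, and assume $\gamma P=\alpha$. In the same way we may assume $\gamma Q=\beta$. Regard the frames as values of $L_N$-definable functions. Then (i) holds, and (ii) follows by genericity.

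For (iii), evaluate $\mu^*d\omega_3=d\omega+d\omega_2$ on vectors $(u,0)$ and $(0,v)$. We get $d\omega_3(\mu_xu,\mu_yv)=0$. So $d\omega_3=0$, and then $d\omega=d\omega_2=0$.
\end{proof}

Put $K_1=N(a,b)$ and $\nu=\nu(a/K_1)$. For $x\in\nu$ define
\[ \ell(x)=\alpha(x)(\partial x-s(x)). \]
The zeros of $\ell$ are the solutions in $\nu$. They are conjugate to $a$ over $N$, so they realize $p$ and satisfy the identity of Lemma \ref{forms}(i).

\begin{Lemma}\label{local}
(i) There is a commutative group law $\oplus$ on $\nu$, with identity $a$, for which $\omega$ is invariant. The group operations are given by $L_{K_1}$-definable maps which are smooth on $\nu$.

(ii) The map $\ell:(\nu,\oplus)\to\U^n$ is a homomorphism.

(iii) There is $x\in\nu$ such that $a$, $x$ and $x\oplus x$ are distinct realizations of $p$, and $x\oplus x\in k(a,x)$.
\end{Lemma}
\begin{proof}
(i) For $x_1,x_2,x_3$ near $a$, use the implicit function theorem to define $y$ near $b$, and then $x=[x_1,x_2,x_3]$ near $a$, by
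\begin{equation}\label{implicit}
\mu(x_2,y)=\mu(x_1,b),\qquad \mu(x,b)=\mu(x_3,y).
\end{equation}
By Lemma \ref{forms}(ii), $x^*\omega=x_1^*\omega-x_2^*\omega+x_3^*\omega$. Put $x_1\oplus x_3=[x_1,a,x_3]$ and $\ominus x_2=[a,x_2,a]$.

By Fact \ref{unique}(ii), a smooth definable germ $g$ taking its base point to $a$ is determined by $g^*\omega$. The two sides of each axiom for commutative groups pull $\omega$ back to the same form. So the axioms hold near $a$, and hence on $\nu$. In the same way $[x_1,x_2,x_3]=x_1\ominus x_2\oplus x_3$.

(ii) Define $\ell_2$ from $\beta,s_2$ and $\ell_3$ from $\gamma,s_3$ as we defined $\ell$. By (\ref{total}) and Lemma \ref{forms}(ii), $\ell_3(\mu(x,y))=\ell(x)+\ell_2(y)$. Applied to (\ref{implicit}) this gives $\ell([x_1,x_2,x_3])=\ell(x_1)-\ell(x_2)+\ell(x_3)$. Also $\ell(a)=0$.

(iii) Take an automorphism $\sigma$ over $k(a)$ such that $\sigma K_1$ is independent from $K_1$ over $k(a)$. Then $a$ is generic over $M=N\,\sigma N$, and both $\alpha(a)$ and its image under $\sigma$ are frames over $M$. Their quotient satisfies a linear equation over $M$, so it lies in $M$ by Lemmas \ref{linear} and \ref{orth}. Thus, near $a$, the form $\sigma\omega$ is $\omega$ multiplied by a fixed invertible matrix. It follows that $\oplus$ and its conjugate under $\sigma$ agree near $(a,a)$.

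Take a solution $x\in\nu(a/K_1\,\sigma K_1)$ generic over $K_1\,\sigma K_1$. Then
\[ x\oplus x\in K_1(x)\cap(\sigma K_1)(x)=k(a,x). \]
The three points realize $p$ by (ii). They are distinct because $x\oplus x=a+2(x-a)+O(|x-a|^2)$, with implied constant in $K_1$.
\end{proof}

\begin{Lemma}\label{coset}
Let $\bar x$ be a tuple of solutions in $\nu$, and let $M\supseteq K_1$. Then $Y=\Loc(\bar x/M)$ is a local coset.
\end{Lemma}
\begin{proof}
Let $\alpha$, $s$ and $A$ act blockwise on tuples. For $D\in\Der(M)$ we have $\partial(D\bar x)=[\partial,D]\bar x+s'(\bar x)D\bar x$. By Lemma \ref{forms}(i),
\[ (\partial-A)(\alpha(\bar x)D\bar x)=\alpha(\bar x)[\partial,D]\bar x. \]
So $E=\alpha(\bar x)\Theta(\bar x/M)$ is stable under $\partial-A$. Its reduced echelon basis lies in $M(\bar x)$, and hence in $M$ by Lemmas \ref{linear} and \ref{orth}. By genericity the tangent space of $Y$ is $\alpha(y)^{-1}E$ at every $y\in Y$ near $\bar x$. The map $y_1\ominus y_2\oplus y_3$ on $Y^3$ pulls $\omega$ back to a form with values in $E$. By Fact \ref{unique}(i), it takes values in $Y$ near $(\bar x,\bar x,\bar x)$.
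\end{proof}

\begin{Lemma}\label{nolog}
(i) No form $\lambda\omega$, with $\lambda$ a nonzero row vector over $\U$, has an $L$-definable primitive on an open box in $\nu$. In particular, every $L$-definable local homomorphism $\nu\to(\U,+)$ vanishes near $a$.

(ii) There is no $L$-definable local isomorphism between $(\nu,\oplus)$ and an $L_C$-definable group.
\end{Lemma}
\begin{proof}
(i) For a box $O\subseteq\nu$, let $E(O)$ be the space of $\lambda$ such that $\lambda\omega$ has an $L$-definable primitive on $O$. Choose $O$ with $E(O)$ of largest dimension, so that shrinking $O$ does not change this space. Suppose it is nonzero. Let the rows of a matrix $R$ be a basis, and let $u$ be definable on $O$ with $u'=R\alpha$.

Choose $M\supseteq K_1$ defining these data, and a solution $x\in O$ generic over $M$. By (\ref{var}) and Lemma \ref{forms}(i), the identity $(\delta u)'=(\partial R+RA)\alpha$ holds at $x$, and hence near $x$. So the rows of $\partial R+RA$ lie in $E(O)$, say $\partial R+RA=BR$ with $B$ over $M$. Then $\delta u-Bu$ has zero Jacobian near $x$, so its value $w$ at $x$ lies in $M$. Thus $\partial(u(x))=Bu(x)+w$. By Lemmas \ref{linear} and \ref{orth}, $u(x)\in M$. This forces $u'(x)=0$, a contradiction.

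A definable local homomorphism is $C^1$, by generic smoothness and translation, and its differential is an invariant form. This gives the second statement.

(ii) Let $\theta$ be such a local isomorphism. In an $L_C$-definable chart at the identity of the target, choose an $L_C$-definable basis $\alpha_0(y)dy$ of the invariant forms. The group law is defined over $C$, so $\ell_0(y)=\alpha_0(y)\partial y$ is a local homomorphism. We have $\theta^*(\alpha_0dy)=R\omega$ for some $R\in GL_n(\U)$. Therefore
\[ \ell_0(\theta(x))-R\ell(x)=\alpha_0(\theta(x))\theta^\partial(x)+R\alpha(x)s(x). \]
The left side is a local homomorphism and the right side is $L$-definable. By (i), both vanish near $a$. So $\theta$ sends solutions near $a$ to constants. Taking a solution generic over the parameters of $\theta$, we find that $p$ is internal, a contradiction.
\end{proof}

To obtain a definable group we divide by a lattice, as in \cite{EP}. We choose the lattice inside $\ker\ell$.

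\begin{Lemma}\label{global}
There are $K$, $G$ and $\Gamma$ as in Theorem \ref{main}(ii).
\end{Lemma}
\begin{proof}
Take a positive constant $\epsilon$ smaller than all positive elements of $K_1$. Let $B_j=\{x:|x-a|\leq j\epsilon\}$ and $V=\bigcup_{j\in\mathbb N}B_j$. On each $B_j$, the operations $\oplus$ and $\ominus$ agree with the vector operations centred at $a$ up to $O(\epsilon^2)$, with implied constants in $K_1$. So $V$ is a subgroup of $\nu$, and the standard part of $(x-a)/\epsilon$ defines a homomorphism $\pi:V\to\R^n$.

By density, choose solutions $\lambda_1,\dots,\lambda_n\in V$ whose images under $\pi$ are the standard basis. Let $\Lambda$ be the group they generate, and put $K=K_1(\epsilon,\lambda_1,\dots,\lambda_n)$. Each $B_j$ meets $\Lambda$ in a finite set, and is covered by finitely many $\Lambda$-translates of $B_1$. Hence congruence modulo $\Lambda$ is $L_K$-definable on each $B_j$.

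Represent each class by its lexicographically least element in $B_1$. This makes $G=V/\Lambda$ an $L_K$-definable group of dimension $n$. The projection $V\to G$ is $L_K$-definable on each $B_j$ and is a local isomorphism. As $\ell$ vanishes on $\Lambda$, it descends to $G$. Its kernel $\Gamma$ is dense and consists of solutions in $\nu$. It is onto, since $\partial x=s(x)+\alpha(x)^{-1}v$ has a solution in $B_1$ for each $v\in\U^n$. The remaining properties are local, and follow from Lemmas \ref{coset} and \ref{nolog}.
\end{proof}

We now drop the standing assumption on $p$.

\begin{Lemma}\label{chart}
Let $a\in\U^n$ be a generic solution of $\partial x=s(x)$ which is internal over $k$. There are $K\supseteq k$, over which $a$ is generic, and an $L_K$-definable local diffeomorphism $\varphi$ at $a$ such that $\delta\varphi=0$ near $a$. A point $x\in\nu(a/K)$ is a solution if and only if $\varphi(x)\in C^n$.
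\end{Lemma}
\begin{proof}
Let $a\in M(c)$, where $c$ is a tuple of constants and $a$ is generic over $M$. Obtain $K$ by adjoining to $M$ a basis of $c$ over $M(a)$. Then $a$ is generic over $K$ and $K(a)=K(c)$. Write a basis of $c$ over $K$ as $\varphi(a)$. It has length $n$, so $\varphi'(a)$ is invertible. Also $\delta\varphi(a)=0$. Now use genericity and (\ref{total}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $p$ is internal, and take $K,\varphi$ as in Lemma \ref{chart}. Adjoining one coordinate of $c=\varphi(a)$ to $K$ lowers the dimension of $a$ by one, so $n=1$. Let $\epsilon_1,\epsilon_2$ be sufficiently small constants, jointly generic over $K(a)$. The preimages under $\varphi$ of $c+\epsilon_1$, $c+\epsilon_2$ and $c+\epsilon_1+\epsilon_2$ form a triangle of realizations of $p$ over $K(a)$. So $p$ is not trivial.

If $p$ is neither internal nor trivial, Lemma \ref{global} gives (ii). In case (ii), two independent nonalgebraic elements of $\Gamma$ and their sum form a triangle, so $p$ is not trivial. The last assertion is Corollary \ref{onebased}.
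\end{proof}

\section{Internal types and independence of solutions}

\subsection{The Galois Lie algebra}

In Kolchin's theory, the transcendence degree of a tuple of solutions is the dimension of its orbit under the Galois group. The following is the corresponding statement here.

\begin{Theorem}\label{galois}
Let $a\in\U^n$ be a generic solution over $k$ whose type $p$ is internal. There are an $L$-definable diffeomorphism $\varphi$ from an open set $W\ni a$ onto a box $B$ with constant endpoints, and a finite-dimensional $C$-Lie algebra $\g$ of $L_C$-definable $C^2$ vector fields on $B$, such that:

(i) $\varphi$ maps the realizations of $p$ in $W$ onto $B\cap C^n$;

(ii) for all $m$ and all realizations $b_1,\dots,b_m$ of $p$ in $W$,
\[ \dim(b_1,\dots,b_m/k(C))=\dim_C\{(X(\varphi(b_1)),\dots,X(\varphi(b_m))):X\in\g\}. \]
\end{Theorem}
\begin{proof}
Take $K$ and $\varphi$ from Lemma \ref{chart}, and an open box $W\subseteq\nu(a/K)$. The solutions in $W$ are conjugate to $a$ over $K$. Write $\varphi=g(\cdot,e)$ as in (\ref{chain}). For $D\in\Der(k(C))$ define a vector field on $\varphi(W)$ by
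\[ X_D(y)=-g_e(\varphi^{-1}(y),e)De. \]
These fields form a finite-dimensional $\U$-vector space $\g_\U$. For a solution $x\in W$ we have $D(\varphi(x))=0$, so $\varphi'(x)Dx=X_D(\varphi(x))$. Hence for every tuple $\bar b$ of solutions in $W$,
\begin{equation}\label{orbit}
\varphi'(\bar b)\,\Theta(\bar b/k(C))=\{X(\varphi(\bar b)):X\in\g_\U\},
\end{equation}
where maps are applied blockwise.

\medskip\noindent
{\em Claim 1.} $\g_\U$ is closed under brackets.

Given $\bar b$, obtain $k_1$ by adjoining finitely many constants to $k$, so that $\dim(\bar b/k_1)=\dim(\bar b/k(C))$. Let $Y=\Loc(\bar b/k_1)$. The same equality of dimensions holds for all conjugates of $\bar b$ over $k_1$, and these are dense in $Y$ near $\bar b$. By (\ref{orbit}) and continuity, every $X\in\g_\U$, acting blockwise, is tangent to $\varphi(Y)$ near $\varphi(\bar b)$. So is the bracket of any $X_1,X_2\in\g_\U$. By (\ref{orbit}) again, $[X_1,X_2]$ agrees at $\varphi(\bar b)$ with some element of $\g_\U$.

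Fix a tuple $\bar y_0$ of constant points at which evaluation is injective on $\g_\U$. Applying the above to the tuples $(\bar y_0,y)$, we find a single element of $\g_\U$ which agrees with $[X_1,X_2]$ at every constant point $y$. By density they are equal.

\medskip\noindent
{\em Claim 2.} $\g_\U$ has a basis of fields with constant values at constant points.

Let $y=\varphi(x)$ be constant. By (\ref{var}), $\partial(\varphi'(x))=-\varphi'(x)s'(x)$. Since $\partial(Dx)=[\partial,D]x+s'(x)Dx$, we get
\[ \partial(X_D(y))=X_{[\partial,D]}(y). \]
So the image of $\g_\U$ under evaluation at $\bar y_0$ is stable under $\partial$, and has a constant basis. If $X_D(\bar y_0)$ is constant, then $X_{[\partial,D]}$ vanishes at $\bar y_0$ and hence everywhere. So $X_D(y)$ is constant for every constant $y$. This proves the claim.

\medskip
Take a constant point $y^*\in\varphi(W)$ generic over a $\partial$-field defining this basis. By Lemma \ref{germ}(ii), the basis fields are $L_C$-definable on a box $B\ni y^*$ with constant endpoints. Let $\g$ be the $C$-span of their restrictions to $B$. It is closed under brackets, by Claim 1 and because $C\prec\U$. Replace $W$ by $\varphi^{-1}(B)$. Then (i) holds, and (ii) follows from (\ref{orbit}). Finally apply an automorphism over $k$ taking $\varphi^{-1}(y^*)$ to $a$.
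\end{proof}

We next show that such a Lie algebra is never infinitesimally $4$-transitive. No classification of transitive actions is needed. The facts on Lie algebras which we use are in \cite{Bourbaki}.

\begin{Lemma}\label{lie}
Let $R\models T$, let $B\subseteq R^n$ be an open box with $n\geq1$, and let $\g$ be a finite-dimensional $R$-Lie algebra of definable $C^2$ vector fields on $B$. There are four distinct points of $B$ at which the evaluation map $\g\to(R^n)^4$ is not onto.
\end{Lemma}
\begin{proof}
Suppose not. Shrinking $B$ and restricting $\g$, we may assume that no nonzero element of $\g$ vanishes on an open set. Let $\h_y$ be the subalgebra of fields vanishing at $y$, and let $\n_y\subseteq\g^*$ be its annihilator. By hypothesis each $\n_y$ has dimension $n$, and the spaces $\n_y$ at any four distinct points are linearly independent. So $\iota:y\mapsto\n_y$ is a definable injection into a Grassmannian. After shrinking $B$, it is a $C^2$ embedding.

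Define $\Phi(y,\xi)\in\n_y$, for a row vector $\xi$, by $\Phi(y,\xi)(Z)=\xi Z(y)$. For $X\in\g$ put $\widehat X(y,\xi)=(X(y),-\xi X'(y))$. With $[X,Z]=Z'X-X'Z$, differentiation gives
\begin{equation}\label{moment}
d\Phi(\widehat X)=\Phi\circ\ad X.
\end{equation}

\noindent
{\em Claim.} There are no $y\in B$, $X\in\g$ and nonzero $\lambda\in\n_y$ such that $X(y)\neq0$, $\ad X$ is nilpotent, and $\lambda\circ(\ad X)^3=0$.

By (\ref{moment}), $d\iota$ carries $X$ to the vector field on the Grassmannian induced by composition with $\ad X$. So this field is tangent to $\iota(B)$. Its integral curve $t\mapsto\n_y\circ\exp(t\ad X)$ is semialgebraic, and has nonzero velocity at $t=0$. By Fact \ref{unique}(i), for small $t$ it equals $\n_{y_t}$, for distinct points $y_t\in B$. The nonzero vectors $\lambda\circ\exp(t\ad X)\in\n_{y_t}$ all lie in a space of dimension at most three. This contradicts the independence of any four of the $\n_{y_t}$, and proves the claim.

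\medskip
A nonzero element $X$ of an abelian ideal satisfies $(\ad X)^2=0$. So by the claim $\g$ is semisimple. Identify $\g^*$ with $\g$ by the Killing form $\kappa$, so that $\n_y=\h_y^\perp$.

The map $\Phi$ is injective where $\xi\neq0$, so it is an immersion on a dense open set. At a point $(y,\xi)$ of that set, put $X=\Phi(y,\xi)$. By (\ref{moment}), $d\Phi(\widehat X)=\kappa(X,[X,\cdot])=0$ there, so $X(y)=0$. By continuity $\n_y\subseteq\h_y$ for all $y$.

Fix $y$ and omit it from the notation. Then $\n$ is an ideal of $\h$ on which $\kappa$ vanishes, so it is solvable by Cartan's criterion. If $[\h,\n]=0$, then $\kappa([\n,\g],\h)=0$, and $\n$ is a nonzero abelian ideal of $\g$. This is impossible, so there is a nonzero $X_+\in[\h,\n]\subseteq\n$. Elements of $[\h,\mathrm{rad}\,\h]$ act nilpotently in every finite-dimensional $\h$-module, so $X_+$ is nilpotent in $\g$.

By the Jacobson--Morozov theorem, $X_+$ lies in an $\mathfrak{sl}_2$-triple $(X_+,X_0,X_-)$. Then $\ad X_-$ is nilpotent and $(\ad X_-)^3X_+=0$. Moreover $\kappa(X_+,X_-)\neq0$, so $X_-(y)\neq0$. This contradicts the claim, with $X=X_-$ and $\lambda=\kappa(X_+,\cdot)$.
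\end{proof}

\subsection{Four solutions}

\begin{Proposition}\label{fourtype}
Let $a\in\U^n$ be a generic solution over $k$, with $n\geq1$. Suppose that any four distinct realizations of $p=\tp(a/k)$ have dimension $4n$ over $k(C)$. Then $p$ is minimal, and $a$ belongs to no triangle over any $K\supseteq k$.
\end{Proposition}
\begin{proof}
By Theorem \ref{galois} and Lemma \ref{lie} with $R=C$, the type $p$ is not internal. Since $p$ has infinitely many realizations, any two or three distinct ones are independent over $k$.

\medskip\noindent
{\em Claim.} If $M\supseteq k$ and $a$ is generic over $M$, then $a$ is generic over $M(C)$.

Choose such an $M$ with $d=\dim(a/M(C))$ least, and suppose $d<n$. As $p$ is not internal, $d>0$. Obtain $N$ by adjoining finitely many constants to $M$, so that $\dim(a/N)=d$. Let $a^0$ be a basis of $a$ over $N$. Take an automorphism $\sigma$ over $k(a)$ with $(\sigma N)(a)$ independent from $N(a)$ over $k(a)$, and put $N^*=N\,\sigma N$. The tuple $a$ is generic over $M\,\sigma M$. So by the choice of $d$, the tuple $a^0$ is still a basis over $N^*$.

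Let $b$ be a conjugate of $a$ over $N^*$, independent from $a$ over $N^*$. Then $b\neq a$, and
\[ b\in N(a,b^0)\cap(\sigma N)(a,b^0)=k(a,b^0). \]
So $\dim(b/k(a))\leq d<n$, a contradiction. This proves the claim.

\medskip
Suppose now that $0<\dim(a/K)<n$ for some $K\supseteq k$, and let $a^0$ be a basis of $a$ over $K$. By Lemma \ref{dense}, there is a conjugate $b\neq a$ of $a$ over $K$ with $b^0\in\nu(a^0/K)$. By Lemma \ref{germ}, $b\in J(a/K)(b^0)$. By Theorem \ref{cbp}, $J(a/K)\subseteq M(C)$ for some $M\supseteq k(a)$ independent from $K(a,b)$ over $k(a)$. The tuple $b$ is generic over $k(a)$, hence over $M$, but it is not generic over $M(C)$. As $b$ realizes $p$, this contradicts the claim.

So $p$ is minimal. If $a$ belonged to a triangle, Lemma \ref{local}(iii) would give three distinct realizations of $p$ which are dependent over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
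Suppose that $a_1,\dots,a_m\in X$ are distinct and dependent over $k(C)$, with $m$ least. Then $m\geq5$, and no $a_i$ lies in $k(C)$. After adjoining finitely many constants to $k$, we may assume that $k\langle a_1,\dots,a_m\rangle$ has the same dimension over $k$ as over $k(C)$. The same is then true for each subset of the $a_i$.

All realizations of $\tp(a_i/k)$ lie in $X$. So, up to interdefinability, these types satisfy the hypothesis of Proposition \ref{fourtype}, and they are minimal. But then $a_1,a_2,a_3$ form a triangle over $k\langle a_4,\dots,a_m\rangle$, contrary to the same proposition. Optimality is proved in Section 6.1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ode}]
Let $T$ be the theory of $R$ with names for all elements, made model complete by a definitional expansion. Let $(t,\bar x)$ be a generic point over $R$ of an $m$-fold relation. Prescribe a compatible derivation on a basis of this tuple according to the vector field. By tangency, $\partial t=1$ and $\partial x_i=s(t,x_i)$ for all $i$. Embed the result in $\U$ and put $k=R(t)$. Then $\dim(\bar x/k(C))<mn$.

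Apply Theorem \ref{four} to the solution set of $\partial x=s(t,x)$. Either some solution has dimension less than $n$ over $k(C)$, or some set of at most four distinct solutions is dependent. In both cases there is a tuple $\bar b$ of $l\leq4$ distinct solutions with $\dim(t,\bar b/C)\leq ln$.

As $\partial\in\Der(C)$, the vector field is tangent to $\Loc(t,\bar b/C)$ at $(t,\bar b)$. By genericity it is tangent along an $L_C$-definable open piece of the locus. This is an $l$-fold relation over $C$, and since $R\prec C$ there is one over $R$.
\end{proof}

\section{Examples and particular structures}

We now prove Theorem \ref{cases}, and the optimality in Theorem \ref{four}.

\subsection{Equations with generic coefficients}

Let $T$ be arbitrary. Choose $u_1,\dots,u_r$ such that all the derivatives $u_i^{(j)}$ are $\dcl_L$-independent, and let $k$ be the $\partial$-field they generate. Let $X_1,\dots,X_r$ be polynomial vector fields over $\mathbb Q$, generating a Lie algebra $\mathfrak l$. The following is a version of the rank condition of control theory \cite{SJ}.

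\begin{Lemma}\label{control}
If $\bar b$ is a tuple of solutions of $\partial x=\sum_i u_iX_i(x)$, then $\Theta(\bar b/k(C))$ contains $X(\bar b)$ for every $X\in\mathfrak l$.
\end{Lemma}
\begin{proof}
It suffices to treat $k(c)$ in place of $k(C)$, for each finite tuple $c$ of constants. The $u_i^{(j)}$ remain $\dcl_L$-independent over $c$. Indeed, differentiating a relation gives a new one at each higher order, whereas adjoining $c$ lowers dimensions by a bounded amount.

Fix $i$. The tuple $\bar b$ is $L$-definable over $c$, a basis of $\bar b$ over $k(c)$, and finitely many derivatives of the coefficients. So for large $j$ there is a compatible derivation $D_j$ of $\U$ which sends $u_i^{(j)}$ to $1$, and kills $c$, $\bar b$ and all the other $u_{i'}^{(j')}$. If $j\geq1$, then $[D_j,\partial]$ has the same properties with $j-1$ in place of $j$. We thus obtain $D_0$. Now $[D_0,\partial]$ lies in $\Der(k(c))$ and sends $\bar b$ to $X_i(\bar b)$. Commutators of these derivations give the iterated brackets.
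\end{proof}

The fields $d/dx$ and $x^3d/dx$ generate all polynomial vector fields on the line. So any $m$ distinct solutions of $\partial x=u_1+u_2x^3$ have dimension $m$ over $k(C)$. By Proposition \ref{fourtype}, their types are minimal and trivial. The type of a generic constant is minimal and internal. This proves Theorem \ref{cases}(i).

On $\U^n$, with standard basis $e_i$, take the $2n$ fields $e_i$ and $2x_ix-\|x\|^2e_i$, where $\|\cdot\|$ is the Euclidean norm. They generate the Lie algebra of the M\"obius group, which is $3$-transitive on the $n$-sphere. So evaluation at any three distinct points is onto, over $\R$ and hence over $\U$. By Lemma \ref{control}, any three distinct solutions of the associated equation have dimension $3n$ over $k(C)$. For four distinct solutions, however, the cross-ratio
\[ \frac{\|b_1-b_2\|^2\,\|b_3-b_4\|^2}{\|b_1-b_3\|^2\,\|b_2-b_4\|^2} \]
is a constant, since the fields preserve it. So the four are dependent over $k(C)$. This completes the proof of Theorem \ref{four}.

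\subsection{Restricted analytic functions and the exponential}

Let $T$ be the theory of $\R_{an}$ or $\R_{an,\exp}$. By Lemmas \ref{forms}(iii) and \ref{nolog}(i), Theorem \ref{cases}(ii) follows from the next lemma.

\begin{Lemma}
If $a$ is generic over $K$, then every closed $L_K$-definable $1$-form near $a$ has an $L$-definable primitive near $a$.
\end{Lemma}
\begin{proof}
Call a germ at $a$ \emph{convergent} if it is a finite $\U$-linear combination of germs $P(\rho(x-a),b)$. Here $P$ is a real power series converging near the origin, $\rho\in\U$, and $b$ is a tuple of infinitesimals. We may replace $\rho$ by any infinitely larger $\rho^*$, adding $\rho/\rho^*$ to $b$. So finitely many convergent germs can be written with the same $\rho$ and $b$, and convergent germs form a ring.

If a convergent germ vanishes at $a$, the same device absorbs its coefficients. It is then a single term $P(\rho(x-a),b)$ with $P(0,\cdot)=0$. It follows that compositions of convergent germs are convergent.

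By \cite[Corollaries 2.15 and 4.7]{DMM}, definable functions are piecewise given by terms in the field operations, roots and restricted analytic functions, together with $\exp$ and $\log$ in the second case. These basic functions have convergent germs on their natural domains. For a restricted analytic function, expand at the standard part of the argument. For the others use the functional equation, such as $\exp y=\exp y_0\cdot\exp(y-y_0)$. If a subterm takes a boundary value of one of these domains at $a$, then it is locally constant, by genericity. So every $L_K$-definable function has a convergent germ at $a$.

With $z=\rho(x-a)$, our form is therefore $\sum_ic_i\sum_jP_{ij}(z,b)dz_j$. The convergent germ
\[ \sum_ic_i\int_0^1\sum_jz_jP_{ij}(\tau z,b)\,d\tau, \]
where the series are integrated termwise, is a primitive. This follows by transfer from the Poincar\'e lemma over $\R$.
\end{proof}

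\subsection{A Manin kernel of order one}

We construct a structure which defines a family of one-dimensional local groups, but none of the isomorphisms between them which respect the chosen invariant forms. The use of a generic function follows the idea of \cite{LeGal}.

Let $u(t,x)$ be a real entire function with $u_x>0$ and $|u-x|<1/16$ on $[-1,1]^2$. We require the following property.

\medskip\noindent
$(*)$ For all $q,m,r$, the map
\[ \Psi(z,P_1,\dots,P_m)=(z,P_1,j^ru(P_1),\dots,P_m,j^ru(P_m)), \]
defined for $z\in\R^q$ and distinct $P_i\in\R^2$, is transversal to every smooth submanifold which is semialgebraic over $\mathbb Q$.

\medskip\noindent
Such a $u$ exists by Baire's theorem. There are countably many submanifolds, and transversality over compact pieces of the source and of the submanifold is an open condition. It is dense by Sard's theorem, applied to perturbations of $u$ by polynomials of large degree.

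On $[-1/4,1/4]^4$, define an analytic function $S=S(t,x_1,x_2,x_3)\in(-1,1)$ by
\begin{equation}\label{law}
u(t,S)=u(t,x_1)-u(t,x_2)+u(t,x_3).
\end{equation}
Let $\R_u$ be the real ordered field expanded by $S$, the restrictions of $u_t$ and $u_x$ to $[-1,1]^2$, and all their partial derivatives. We do not include $u$ itself. This is a reduct of $\R_{an}$. Its theory $T$ is model complete, by Gabrielov's theorem \cite{Gab} that this holds for any family of restricted analytic functions closed under differentiation.

\begin{Lemma}\label{noiso}
There are no $t\neq t^*$ in $(-1,1)$ and $\R_u$-definable $C^1$-map $g$, between open subintervals of $(-1,1)$, such that $u_x(t^*,g(x))g'(x)=u_x(t,x)$.
\end{Lemma}
\begin{proof}
Suppose otherwise, and quantify over the parameters of $g$. We obtain a nonempty set $Y$ of tuples $(t,t^*,x_0,x_1,y_0,y_1)$, definable without parameters, on which $t\neq t^*$, $y_0\neq y_1$ and
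\begin{equation}\label{transport}
u(t^*,y_1)-u(t^*,y_0)=u(t,x_1)-u(t,x_0).
\end{equation}
Take an existential definition of $Y$ and introduce a variable for each subterm. Express $S$ by (\ref{law}). Express its derivatives as rational functions of the derivatives of $u$ of positive order.

After splitting into cases, $Y$ is a finite union of projections of sets $\Psi^{-1}(Z)$, with $Z$ semialgebraic over $\mathbb Q$. The coordinates $v_i$ standing for the values $u(P_i)$ occur in the definition of $Z$ only in conjuncts $v_{i_1}-v_{i_2}+v_{i_3}-v_{i_4}=0$, where the four points have the same first coordinate. We may assume that $P_1,\dots,P_4$ are the four points of (\ref{transport}), in that order, and that $Z$ specifies which $P_i$ have first coordinate $t^*$. Choose $Z$ with nonempty preimage, and add the condition $v_1\neq v_2$.

The group $\R^\times$ acts on $Z$ by scaling those $v_i$ for which $P_i$ has first coordinate $t^*$. So $Z\cong Z_1\times\R^\times$, where the second coordinate is $v_1-v_2$ and $Z_1$ is the subset $v_1-v_2=1$. Decompose $Z_1$ into smooth cells over $\mathbb Q$, and choose a cell $\Sigma_1$ such that $\Sigma=\Sigma_1\times\R^\times$ has nonempty preimage.

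The function $v_3-v_4$ depends only on the first factor. So $v_1-v_2=v_3-v_4$ defines a smooth hypersurface $\Sigma_0$ of $\Sigma$. By (\ref{transport}), $\Psi^{-1}(\Sigma_0)=\Psi^{-1}(\Sigma)$. But by $(*)$ these nonempty manifolds have different dimensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cases}(iii)]
Take $t\in\U$ with $|t|<1/4$ and $\partial t=1$, and let $k=\dcl_L(t)$. Let $a$, with $|a|<1/4$, be a generic solution over $k$ of
\[ \partial x=s(x)=-u_t(t,x)/u_x(t,x). \]
Its type $p$ has dimension one, so it is minimal.

The differential of (\ref{law}) is an identity which belongs to $T$. It shows that $S(t,\cdot,\cdot,\cdot)$ sends triples of solutions to solutions. If $x,y\in\nu(a/k)$ are solutions jointly generic over $k(a)$, then $x$, $y$ and $S(t,x,a,y)$ form a triangle of realizations of $p$ over $k(a)$. So $p$ is not trivial.

Suppose $p$ is internal. Take $K,\varphi$ as in Lemma \ref{chart}, and put $c=\varphi(a)$ and $\psi=\varphi^{-1}$. Both $\varphi'(a)$ and $u_x(t,a)$ satisfy $\partial v=-s'(a)v$, the first by (\ref{var}) and the second by direct computation. So the function
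\[ w(y)=u_x(t,\psi(y))\psi'(y) \]
has a constant value at $c$. By Lemma \ref{germ}(ii), its germ at $c$ is $L_C$-definable.

Place $\psi$ in a family of maps which is $L$-definable without parameters. Consider the set of $t^*\in(-1,1)$ for which some member $\psi^*$ of the family is a local diffeomorphism at $c$, with values in $(-1,1)$, such that $u_x(t^*,\psi^*(y))(\psi^*)'(y)=w(y)$ near $c$. This set is $L_C$-definable and contains $t\notin C$. So it contains some $t^*\neq t$. The map $g=\psi^*\circ\varphi$ satisfies the equation of Lemma \ref{noiso}. By transfer such a map exists in $\R_u$, a contradiction.

So $p$ falls under case (ii) of Theorem \ref{main}.
\end{proof}

\end{document}
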